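\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ov{\overline}
\def\wh{\widehat}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\RR{R^{-1}}
\def\MM{\mathcal{M}}
\def\WW{\mathcal{W}}
\def\KK{\mathcal{K}}
\def\Lin{\mathrm{Lin}}
\def\rdet{\mathrm{rdet}}
\def\cdet{\mathrm{cdet}}
\def\diag{\mathrm{diag}}
\def\C{\mathbb{C}}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Matrix Capelli identities for arbitrary braidings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum matrix Capelli identities are known for Reflection Equation algebras defined by Hecke
symmetries. We remove the Hecke condition and prove a universal identity for the quantum matrix
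algebra of any compatible pair of braidings. In particular, orthogonal and symplectic $R$-matrices
are admitted. The Leibniz rule for the partial derivatives then acquires a non-constant term. We show
that such a term is unavoidable and that the resulting quantum double has the expected size.
For the Drinfeld-Jimbo $R$-matrix we also write the Capelli identity as an equality of
column-determinants and of row-determinants, which answers a question of Gurevich, Petrova and
Saponov in this case.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2010:} 81R50

\section{Introduction}

Consider an $N\times N$ matrix $M=\|m_i^j\|$ of commuting variables, where $i$ numbers the rows, and
the matrix $D=\|\partial_i^j\|$ with $\partial_i^j=\partial/\partial m_j^i$. Capelli proved that
\begin{equation}
\cdet\bigl(MD+\diag(N-1,\dots,1,0)\bigr)=\det M\det D,
\label{cap}
\end{equation}
where $\cdet$ is the determinant with factors ordered by columns. Okounkov \cite{O} found such an
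identity for every Young diagram. Noumi, Umeda and Wakayama \cite{NUW} found a $q$-analog of
(\ref{cap}) in the RTT algebra of $U_q(gl_N)$.

Our starting point is another $q$-analog. Put $V=\C^N$. A {\it braiding} is an invertible operator $R$ on
$V\otimes V$ with $R_1R_2R_1=R_2R_1R_2$, where $R_i$ acts in the factors $i,i+1$ of a tensor power of $V$.
It is a {\it Hecke symmetry} if $R-\RR=(q-q^{-1})I$ with $q\ne0,\pm1$. For a Hecke symmetry,
two Reflection Equation (RE) algebras were combined in \cite{GPS} into a double with the relations
\begin{equation}
\begin{gathered}
RM_1RM_1=M_1RM_1R,\qquad \RR D_1\RR D_1=D_1\RR D_1\RR,\\
D_1RM_1=RM_1\RR D_1\RR+I,
\end{gathered}
\label{old}
\end{equation}
where $M_1=M\otimes I$. In this double Gurevich, Petrova and Saponov \cite{GPeS} proved matrix Capelli
identities for one-row and one-column diagrams. Jing, Liu and Molev \cite{JLM} treated all diagrams for the
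Drinfeld-Jimbo $R$-matrix, and the standard super case is studied in \cite{LLZ}. The strongest result
known to us is the universal identity of Zaitsev \cite{Z}, see also \cite{GSZ}. It holds for every
skew-invertible Hecke symmetry and implies the identities for all diagrams. Each of these papers
assumes the Hecke condition.

We go further in two directions.

First, we prove the universal identity for an {\it arbitrary} braiding $R$ (Theorem \ref{th:main}). The
RE algebra may moreover be replaced by any quantum matrix algebra $\MM(R,F)$ of \cite{IOP}, for
instance by an RTT algebra. The identity of \cite{Z} is the case where $R$ is Hecke and $F=R$.
Beyond Hecke symmetries the summand $I$ in (\ref{old}) is inconsistent (Proposition \ref{pr:nec}),
and we replace it by a multiple of $M_1^{-1}(R-\RR)M_1$. The price is that the derivatives act on the algebra with
$M$ inverted and that their mutual relations are no longer homogeneous.
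Theorem \ref{th:double} shows that these relations do define a quantum double.

Second, it is asked in \cite[Section 4]{GPeS} whether the left hand side of the quantum Capelli
identity is a column- or row-determinant when $R$ deforms the flip $P$. For the Drinfeld-Jimbo
$R$-matrix we show that it is both, and we obtain a literal $q$-analog of (\ref{cap})
(Theorem \ref{th:det}). For other deformations of $P$ we get only a weaker statement.

Several ingredients are borrowed. For Hecke symmetries the formula $D=M^{-1}L$, with $L$ a matrix of
quantum vector fields, comes from \cite{GPS}; Dunkl elements are introduced in a similar way
in \cite{BEF}. Relations (\ref{cov}) and (\ref{chain}) below are familiar from the Heisenberg
double \cite{IP}. The weights in our determinants are those found by Jordan and White
\cite{JW} for central elements of the RE algebra.

Section 2 introduces the derivatives and states the identities. The two theorems of that section are proved in
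Section 3. Section 4 deals with determinants.

\section{Partial derivatives and Capelli identities for a pair of braidings}

Throughout, $(R,F)$ is a {\it compatible pair} of braidings \cite{IOP}, that is,
$$
R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1.
$$
The pairs $(R,R)$ and $(R,P)$ are compatible for every $R$. For an $N\times N$ matrix $X$ over a unital
associative $\C$-algebra we use two kinds of copies, which coincide if $F=R$:
$$
X_{\ov1}=X_{\wh1}=X_1,\qquad X_{\ov{k+1}}=F_kX_{\ov k}F_k^{-1},\qquad
X_{\wh{k+1}}=R_kX_{\wh k}\RR_k .
$$
The Jucys-Murphy matrices are $J_1=I$, $J_{k+1}=R_kJ_kR_k$. For $i\le k-2$ we have
$R_iF_{k-1}\dots F_1=F_{k-1}\dots F_1R_{i+1}$ and $R_{i+1}F_1\dots F_{k-1}=F_1\dots F_{k-1}R_i$, and the
same equalities hold with $R$ in place of $F$. Hence
\begin{equation}
R_i\ \hbox{commutes with}\ X_{\ov k},\ X_{\wh k}\ \hbox{and}\ J_k\quad\hbox{for}\ i\ne k-1,k.
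\label{comm}
\end{equation}
Also, for $C=F_1\dots F_{n-1}$,
\begin{equation}
CR_iC^{-1}=R_{i+1}\quad(i\le n-2),\qquad CX_{\ov k}C^{-1}=X_{\ov{k+1}}\quad(k\le n-1).
\label{shift}
\end{equation}
So a relation between $R_1$ and the copies $\ov1,\ov2$ of some matrices implies the same relation between
$R_k$ and the copies $\ov k,\ov{k+1}$.

The quantum matrix algebra $\MM(R,F)$ is generated by the entries of a matrix $M$ subject to
\begin{equation}
R\,M_1M_{\ov2}=M_1M_{\ov2}\,R.
\label{MM}
\end{equation}
It is the RE algebra for $F=R$ and the RTT algebra for $F=P$. It has the character $M\mapsto I$.
By (\ref{comm}) and (\ref{shift}), the product $M_{\ov1}\dots M_{\ov n}$ commutes with $R_1,\dots,R_{n-1}$.

Fix a number $\la\ne0$ and put
$$
\om=\la^{-1}(R-\RR).
$$
For a Hecke symmetry we always take $\la=q-q^{-1}$, so that $\om=I$. We look for derivatives obeying a
Leibniz rule
\begin{equation}
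D_1RM_1=M_{\ov2}\RR D_{\ov2}+\Omega
\label{Leib}
\end{equation}
with some $N^2\times N^2$ matrix $\Omega$. For $F=R$ and $\Omega=I$ this is the last relation in
(\ref{old}). Set $L=MD$. Multiplying (\ref{Leib}) by $RM_1$ on the left and using (\ref{MM}), we get
\begin{equation}
RL_1RM_1=M_1L_{\ov2}+RM_1\Omega .
\label{LM}
\end{equation}
The choice of $\Omega$ is restricted as follows.

\begin{proposition}\label{pr:nec}
Assume {\rm(\ref{MM})} and {\rm(\ref{Leib})}, where $M_1\Omega=h(R)M_1$ for a Laurent polynomial $h$. Suppose
that $M\mapsto I$ defines a character of the subalgebra generated by the entries of $M$. Then
$$
Z(h)=R_2R_1h(R_1)R_2+R_2h(R_2)
$$
commutes with $R_1$. In particular, $\Omega=I$ is possible only if $R-\RR$ is a scalar matrix.
\end{proposition}

\noindent{\bf Proof.}
Applying (\ref{LM}) in the positions $2,3$ and then in the positions $1,2$, we find
$$
M_1M_{\ov2}L_{\ov3}=\bigl(L_{\wh3}J_3-Z(h)\bigr)M_1M_{\ov2}.
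$$
The matrices $M_1M_{\ov2}$, $L_{\ov3}$ and $L_{\wh3}J_3$ commute with $R_1$. Hence
$[R_1,Z(h)]M_1M_{\ov2}=0$, and the character gives $[R_1,Z(h)]=0$. For $h=1$ the braid relation yields
\begin{equation}
[R_1,Z(1)]=[R_1,R_1R_2R_1+R_2]=\la R_1[\om_1,R_2]R_1,
\label{Z1}
\end{equation}
where $\om_i=\la^{-1}(R_i-\RR_i)$. If this vanishes, then $\om_2=R_1R_2\om_1\RR_2\RR_1=\om_1$.
The equality $I\otimes\om=\om\otimes I$ forces $\om$ to be scalar.\qed

The choice $h(R)=\om$ always passes this test, because the corresponding $Z(h)$ equals $\la^{-1}(J_3-I)$. We therefore impose
\begin{equation}
M_1\Omega=\om M_1,
\label{Om}
\end{equation}
and we take the following relation between the derivatives:
\begin{equation}
M_{\ov2}\bigl(D_{\ov2}D_1\RR-\RR D_{\ov2}D_1\bigr)=\Omega D_1-D_1\om .
\label{DD}
\end{equation}
For a Hecke symmetry, (\ref{Om}) holds with $\Omega=I$, and then (\ref{DD}) follows from
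\begin{equation}
R\,D_{\ov2}D_1=D_{\ov2}D_1R.
\label{DD0}
\end{equation}
For $F=R$ this is the second relation in (\ref{old}). Thus the double (\ref{old}) satisfies all our relations.

For a general $R$, let $\MM^\circ$ be the algebra obtained from $\MM(R,F)$ by adjoining the entries of a
two-sided inverse $M^{-1}$. It is nonzero, since the character $M\mapsto I$ extends to it. Let $\WW(R,F)$ be
generated by $\MM^\circ$ and the entries of $D$, subject to (\ref{Leib}) and (\ref{DD}) with
$\Omega=M_1^{-1}\om M_1$. Let $\KK$ be the RE algebra with generating matrix $K$ and relation
\begin{equation}
RK_1RK_1=K_1RK_1R.
\label{RE}
\end{equation}
Recall that $G$ is {\it skew-invertible} if $\mathrm{Tr}_{(2)}G_{12}\Psi_{23}=P_{13}$ for some $\Psi$.

\begin{theorem}\label{th:double}
The assignment $K\mapsto I-\la MD$ defines a homomorphism $\KK\to\WW(R,F)$. If $R$ and $F^{-1}$ are
skew-invertible, then the multiplication map $\MM^\circ\otimes\KK\to\WW(R,F)$ is bijective.
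\end{theorem}

The hypothesis holds for $F=P$ and for $F=R$ whenever $R$ is the braiding of a finite-dimensional module
over a quantum group $U_q(\mathfrak g)$. The character $K\mapsto I$ of $\KK$ then gives an action of $\WW(R,F)$
on $\MM^\circ$, in which $D\triangleright1=0$ and $D_1R\triangleright M_1=\Omega$.

The main theorem needs neither skew-invertibility nor invertibility of $M$.

\begin{theorem}\label{th:main}
Let $(R,F)$ be any compatible pair of braidings. Let $M$, $D$, $\Omega$ be matrices over a unital associative algebra
which satisfy {\rm(\ref{MM})}, {\rm(\ref{Leib})} and {\rm(\ref{Om})}. Put $L=MD$ and
$$
B_k=L_{\wh k}+\frac{J_k^{-1}-I}{\la}.
$$
Then for all $n\ge1$
\begin{equation}
(B_nJ_n)\dots(B_2J_2)(B_1J_1)=M_{\ov1}\dots M_{\ov n}\,D_{\ov n}\dots D_{\ov1}.
\label{main1}
\end{equation}
If {\rm(\ref{DD})} holds as well, then
\begin{equation}
L_{\wh1}\Bigl(L_{\wh2}+\frac{J_2^{-1}-I}{\la}\Bigr)\dots\Bigl(L_{\wh n}+\frac{J_n^{-1}-I}{\la}\Bigr)
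=M_{\ov1}\dots M_{\ov n}\,D_{\ov n}\dots D_{\ov1}\,J_1^{-1}\dots J_n^{-1}.
\label{main2}
\end{equation}
\end{theorem}

Note that (\ref{main1}) uses no relation between the derivatives. By (\ref{comm}), the matrix $J_k$ commutes with
$J_l$ and $B_l$ for $l>k$. So in (\ref{main2}) each $J_k$ can be evaluated on an eigenvector placed on the
right, and we obtain the higher Capelli identities.

\begin{corollary}\label{cor:high}
Assume all the relations of Theorem {\rm\ref{th:main}}. If $e$ is a numerical vector or matrix with
$J_ke=\varepsilon_ke$ for $1\le k\le n$, then
\begin{equation}
L_{\wh1}\Bigl(L_{\wh2}+\frac{\varepsilon_2^{-1}-1}{\la}\Bigr)\dots
\Bigl(L_{\wh n}+\frac{\varepsilon_n^{-1}-1}{\la}\Bigr)e
=(\varepsilon_1\dots\varepsilon_n)^{-1}M_{\ov1}\dots M_{\ov n}\,D_{\ov n}\dots D_{\ov1}\,e.
\label{high}
\end{equation}
\end{corollary}

For a Hecke symmetry and $F=R$, formula (\ref{main2}) is the identity of \cite{Z}. Taking for $e$ the
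$R$-skew-symmetrizer ($\varepsilon_k=q^{2-2k}$) or the $R$-symmetrizer ($\varepsilon_k=q^{2k-2}$), we recover the main
theorem of \cite{GPeS}.

\begin{remark}\label{rem:BMW}\rm
Let $R$ come from the vector representation of $U_q(so_N)$, $N\ge3$, or $U_q(sp_N)$, $N\ge4$, with $q$ generic. It has three
eigenvalues $q,-q^{-1},\nu$. For $\la=q-q^{-1}$ we have $\om=I-E$, where $E$ has rank one and $RE=\nu E$. The Leibniz rule becomes
$$
D_1RM_1=M_{\ov2}\RR D_{\ov2}+I-M_1^{-1}EM_1 .
$$
Its classical prototype is the gradient along the orthogonal or symplectic group, whose components do not commute.
The joint eigenspaces of the $J_k$ are labelled by up-down tableaux \cite{LR}. One has $\varepsilon_k=q^{2c}$
if a box of content $c$ is added at step $k$, and $\varepsilon_k=\nu^2q^{-2c}$ if it is removed. Thus (\ref{high}) gives
a Capelli identity for each such tableau.

Up to rescaling $D$, no other $h(R)\neq 0$ is allowed by Proposition \ref{pr:nec}. Indeed, write
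$h(R)=\alpha\om+\beta I+\gamma\RR$. Then $\beta[R_1,Z(1)]+\gamma[R_1,R_2^2]=0$. On the traceless tensors of shape
$(2,1)$ we have $\om_1=\om_2=I$. There the first commutator vanishes by (\ref{Z1}), while the second equals
$\la[R_1,R_2]\ne0$. So $\gamma=0$, and then $\beta=0$ because $\om$ is not scalar.
\end{remark}

The identities of \cite{O} allow rectangular matrices. This is possible here too; for rectangular quantum Weyl algebras
of Drinfeld-Jimbo type see \cite{LSS}.

\begin{corollary}\label{cor:rect}
Let $R$ and $R'$ be Hecke symmetries on $\C^N$ and $\C^{N'}$. Let $M$ and $D$ be matrices of sizes $N\times N'$ and
$N'\times N$ such that
$$
RM_1M_2=M_1M_2R',\qquad R'D_2D_1=D_2D_1R,\qquad D_1RM_1=M_2(R')^{-1}D_2+I.
$$
Then {\rm(\ref{main1})--(\ref{high})} hold with the ordinary copies $M_k$, $D_k$ in place of $M_{\ov k}$, $D_{\ov k}$.
\end{corollary}

\section{Proofs of Theorems \ref{th:main} and \ref{th:double}}

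The idea is to move the matrices $M$ past the vector fields and to leave the derivatives in place. Put
$$
K=I-\la L,\qquad Y_1=K_1,\qquad Y_{k+1}=R_kY_kR_k .
$$
Then $Y_k=K_{\wh k}J_k$. Hence $Y_k$ commutes with $R_i$ for $i\ne k-1,k$, and
\begin{equation}
B_kJ_k=\la^{-1}(I-Y_k).
\label{BY}
\end{equation}

\noindent{\bf Proof of Theorem \ref{th:main}.}
By (\ref{Om}) we have $\la RM_1\Omega=(R^2-I)M_1$. So (\ref{LM}) is equivalent to
\begin{equation}
M_1K_{\ov2}=RK_1R\,M_1 .
\label{cov}
\end{equation}
We claim that (\ref{cov}) alone implies
\begin{equation}
M_{\ov1}\dots M_{\ov{k-1}}\,K_{\ov k}=Y_k\,M_{\ov1}\dots M_{\ov{k-1}},\qquad k\ge1.
\label{chain}
\end{equation}
For $k=1$ there is nothing to prove. By (\ref{shift}), $M_{\ov k}K_{\ov{k+1}}=R_kK_{\ov k}R_kM_{\ov k}$. Since $R_k$ commutes
with $M_{\ov1},\dots,M_{\ov{k-1}}$, the formula for $k$ gives
$$
M_{\ov1}\dots M_{\ov k}K_{\ov{k+1}}=R_k\,M_{\ov1}\dots M_{\ov{k-1}}K_{\ov k}\,R_kM_{\ov k}
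=R_kY_kR_k\,M_{\ov1}\dots M_{\ov k},
$$
which is the formula for $k+1$.

Now $M_{\ov n}D_{\ov n}=\la^{-1}(I-K_{\ov n})$. Therefore
$$
M_{\ov1}\dots M_{\ov n}D_{\ov n}\dots D_{\ov1}
=\la^{-1}(I-Y_n)\,M_{\ov1}\dots M_{\ov{n-1}}D_{\ov{n-1}}\dots D_{\ov1},
$$
and (\ref{main1}) follows by induction from (\ref{BY}).

To prove (\ref{main2}), set $H=RK_1RK_1-K_1RK_1R$. Direct expansion gives
$$
[Y_2Y_1,\RR]=H\RR,\qquad [Y_1+Y_2,\RR]=\la[\om,K_1]=-\la^2[\om,L_1].
$$
Together with (\ref{main1}) for $n=2$, this yields
\begin{equation}
[M_1M_{\ov2}D_{\ov2}D_1,\RR]-[\om,L_1]=\la^{-2}H\RR .
\label{curv}
\end{equation}
By (\ref{MM}) and (\ref{Om}), the left hand side is $M_1$ times the difference of the two sides of (\ref{DD}). So
(\ref{DD}) implies $H=0$, and the converse holds if $M$ is invertible.

The equality $H=0$ means that $Y_1Y_2=Y_2Y_1$. Since $Y_1$ commutes with $R_2,R_3,\dots$, it then commutes with every
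$Y_l$. For $k<l$ the matrix $Y_k$ is a word in $Y_1,R_1,\dots,R_{k-1}$, and all of these commute with $Y_l$.
Hence the $Y_k$ commute pairwise, and we may reverse the order of the factors $B_kJ_k$ in (\ref{main1}).
Finally, $J_k$ commutes with $B_l$ and $J_l$ for $l>k$, so
$$
(B_1J_1)\dots(B_nJ_n)=B_1\dots B_n\,J_1\dots J_n .
$$
This proves (\ref{main2}).\qed

\noindent{\bf Proof of Corollary \ref{cor:rect}.}
Multiplying the third relation by $RM_1$ and using the first one, we get (\ref{LM}) with $F=P$ and $\Omega=I$. The proofs of
(\ref{cov}), (\ref{chain}) and (\ref{main1}) do not use that $M$ is square. The first two relations show that $M_1M_2D_2D_1$
commutes with $R$. As $\om=I$, formula (\ref{curv}) gives $H=0$, and the rest of the proof is unchanged.\qed

\noindent{\bf Proof of Theorem \ref{th:double}.}
Since $M$ is invertible, we may replace the generators $D$ by $K$. By the previous proof, the relations
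(\ref{Leib}) and (\ref{DD}) then become (\ref{cov}) and $H=0$. This proves the first assertion.

Denote by $\Lin(X)$ the linear span of the entries of a matrix $X$. It does not change when $X$ is multiplied by an
invertible numerical matrix. Skew-invertibility of $G$ means that the array $\langle a,k|G|b,l\rangle$, with rows $(k,l)$
and columns $(a,b)$, is invertible. Applying this fact once or twice, we obtain
\begin{equation}
\begin{gathered}
\Lin(X_1GX'_1)=\Lin(X)\Lin(X'),\\
\Lin(X_1G_1G_2S_{12})=\Lin(X)\Lin(S),\qquad \Lin(S_{12}G_2G_1X_1)=\Lin(S)\Lin(X)
\end{gathered}
\label{span}
\end{equation}
for any $N\times N$ matrices $X,X'$ and any $N^2\times N^2$ matrix $S$. We build $\WW(R,F)$ in three steps.

{\it Step 1.} Let $\mathcal T$ be the free algebra on the entries of two matrices $M$, $M'$, and let $\mathcal U$ be the free algebra
on the entries of $K$. In their free product impose
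\begin{equation}
RK_1R\,M_1=M_1K_{\ov2},\qquad K_{\ov2}M'_1=M'_1\,RK_1R .
\label{exch}
\end{equation}
The second relation follows from the first when $M'=M^{-1}$. Up to invertible numerical factors on the left, the left hand sides are
$K_1RM_1$ and $K_1F^{-1}M'_1$. By skew-invertibility, (\ref{exch}) amounts to exactly one rule for each product of a
generator of $\mathcal U$ by a generator of $\mathcal T$, rewriting it as a combination of products in the opposite order.
These rules have no overlaps. So the resulting algebra is $\mathcal T\otimes\mathcal U$ as a vector space.

{\it Step 2.} The defining ideal $\mathcal I\subset\mathcal T$ of $\MM^\circ$ is generated by the entries of
$$
X=MM'-I,\qquad X'=M'M-I,\qquad S=RM_1M_{\ov2}-M_1M_{\ov2}R.
$$
From (\ref{exch}) we get
$$
RK_1R\,X_1=X_1\,RK_1R,\qquad K_{\ov2}X'_1=X'_1K_{\ov2},\qquad R_2R_1K_1R_1R_2\,S_{12}=S_{12}K_{\ov3}.
$$
The last equality uses (\ref{chain}) for $k=3$ and the fact that $Y_3$ and $K_{\ov3}$ commute with $R_1$. By (\ref{span}),
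$\Lin(K)\Lin(A)\subset\Lin(A)\Lin(K)$ for $A=X,X',S$. Hence $\mathcal I\otimes\mathcal U$ is a two-sided ideal. The quotient
by it is $\MM^\circ\otimes\mathcal U$.

{\it Step 3.} It remains to impose $H=0$. The braid relation and $R_2K_1=K_1R_2$ give
$$
Y_3Y_2=R_1R_2\,(R_1K_1R_1K_1)\,R_2R_1,\qquad Y_2Y_3=R_1R_2\,(K_1R_1K_1R_1)\,R_2R_1 .
$$
By (\ref{shift}), conjugation of $H_{12}$ by $F_1F_2$ replaces $K_1,R_1$ by $K_{\ov2},R_2$. Since $M_1K_{\ov2}=Y_2M_1$ and
$M_1R_2=R_2M_1$, we find
$$
M_1\,F_1F_2H_{12}F_2^{-1}F_1^{-1}=(Y_3Y_2-Y_2Y_3)M_1=R_1R_2\,H_{12}R_2R_1M_1 .
$$
By (\ref{span}) for $G=R$, this gives $\Lin(H)\Lin(M)\subset\Lin(M)\Lin(H)$. Now multiply the same equality by $M_1^{-1}$ on both
sides and use (\ref{span}) for $G=F^{-1}$. We get $\Lin(H)\Lin(M^{-1})\subset\Lin(M^{-1})\Lin(H)$. So the ideal generated by
$\Lin(H)$ is $\MM^\circ\otimes\mathcal U\,\Lin(H)\,\mathcal U$, and the quotient is $\MM^\circ\otimes\KK$.\qed

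\section{Quantum determinants}

We begin with an arbitrary compatible pair. Suppose that for some $m$ and $\rho$ the covectors on $V^{\otimes m}$ satisfying
$\langle v|R_i=\rho\langle v|$ for all $i<m$ form a line. Suppose also that there is a vector $|u\rangle$ with
$R_i|u\rangle=\rho|u\rangle$ for all $i<m$ and $\langle v|u\rangle=1$. This is so for a Hecke symmetry of rank $m$ with $\rho=-q^{-1}$,
and for the braidings of Remark \ref{rem:BMW} with $m=2$, $\rho=\nu$. Define
$$
\det M=\langle v|M_{\ov1}\dots M_{\ov m}|u\rangle,\qquad \det D=\langle v|D_{\ov m}\dots D_{\ov1}|u\rangle .
$$
Since the chain of matrices $M$ commutes with all $R_i$, we have $\langle v|M_{\ov1}\dots M_{\ov m}=\det M\,\langle v|$.
Also $J_k|u\rangle=\rho^{2k-2}|u\rangle$. Hence Corollary \ref{cor:high} gives
\begin{equation}
\langle v|L_{\wh1}\Bigl(L_{\wh2}+\frac{\rho^{-2}-1}{\la}\Bigr)\dots\Bigl(L_{\wh m}+\frac{\rho^{2-2m}-1}{\la}\Bigr)|u\rangle
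=\rho^{-m(m-1)}\det M\,\det D .
\label{capdet}
\end{equation}

Let $R$ be a Hecke symmetry of rank $m$ and let (\ref{DD0}) hold. Then both chains in (\ref{high}) send $|u\rangle$ to a multiple of itself.
So in (\ref{capdet}) we may replace $\langle v|$ by a single basis covector $\langle i_1\dots i_m|$ on which $|u\rangle$ is nonzero,
divided by that component. This fixes the row indices, but the factors are still braided copies of $L$. A row- or column-determinant in the sense of
\cite{GS} must be a sum of products of the entries themselves, ordered by rows or by columns.

We now obtain such formulas for the Drinfeld-Jimbo symmetry
\begin{equation}
\langle i,j|R=
\begin{cases}
\langle j,i|, & i<j,\\
q\,\langle i,i|, & i=j,\\
\langle j,i|+\la\langle i,j|, & i>j,
\end{cases}
\label{DJ}
\end{equation}
where $q$ is not a root of unity. Here $m=N$ and $\rho=-q^{-1}$. For $\si\in S_N$ let $\ell(\si)$ be its length and
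$\mathrm{exc}(\si)=\#\{k:\si(k)>k\}$. For $X=\|x_i^j\|$ put
\begin{align*}
\rdet_qX&=\sum_{\si\in S_N}(-q)^{\ell(\si)}q^{\mathrm{exc}(\si)}\,x_1^{\si(1)}\dots x_N^{\si(N)},\\
\cdet_qX&=\sum_{\si\in S_N}(-q)^{\ell(\si)}q^{\mathrm{exc}(\si)}\,x_{\si(N)}^N\dots x_{\si(1)}^1 .
\end{align*}
Let $X^*$ denote $X$ with the order of both rows and columns reversed. With $k_q=(q^k-q^{-k})/\la$, set
$$
Q=\diag\bigl(0,\ q,\ q^2\,2_q,\ \dots,\ q^{N-1}(N-1)_q\bigr).
$$

\begin{theorem}\label{th:det}
Let $R$ be given by {\rm(\ref{DJ})}, and assume {\rm(\ref{MM})}, {\rm(\ref{DD0})} and {\rm(\ref{Leib})} with $\Omega=I$. Then
\begin{equation}
\cdet_q(MD+Q)=\rdet_q(MD+Q)=q^{N(N-1)}\det M\,\det D .
\label{det1}
\end{equation}
In the double {\rm(\ref{old})}, that is for $F=R$, we have moreover
\begin{equation}
\cdet_q(MD+Q)=q^{N(N-1)}\,\cdet_qM\;\cdet_{q^{-1}}D^*,
\label{det2}
\end{equation}
and each $\cdet$ here may be replaced by $\rdet$.
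\end{theorem}

At $q=1$, formula (\ref{det2}) becomes (\ref{cap}) after the indices are numbered in the opposite order.

Call a tensor $w\in V^{\otimes n}$, possibly with components in an algebra, {\it skew} if $R_iw=-q^{-1}w$ for all $i<n$.
By (\ref{DJ}) this means that $w_{\dots ii\dots}=0$ and $w_{\dots ji\dots}=-q^{-1}w_{\dots ij\dots}$ for $i<j$. So the components with a
repeated index vanish. The skew vectors in $V^{\otimes N}$ are the multiples of the vector $u$ with
$u_{\si(1)\dots\si(N)}=(-q)^{-\ell(\si)}$. As $R$ is a symmetric matrix, we take $\langle v|=u^t/(u^tu)$. The number
$u^tu=\sum_\si q^{-2\ell(\si)}$ is nonzero.

\begin{lemma}\label{lem:det}
Let $K$ be any matrix satisfying {\rm(\ref{RE})} with $R$ given by {\rm(\ref{DJ})}. For $z\in\C$ put $z_k=q^{2k-2}z$ and
$\Delta=\diag(z_1,\dots,z_N)$. Then
$$
(K_{\wh1}-z_1)\dots(K_{\wh N}-z_N)\,u=\rdet_q(K-\Delta)\,u,\qquad \rdet_q(K-\Delta)=\cdet_q(K-\Delta).
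$$
\end{lemma}

The row formula for $z=0$ is due to Jordan and White \cite{JW}, who also give formulas of this type for the other
coefficients of the characteristic polynomial. The direct proof below does not use their results.

\medskip
\noindent{\bf Proof.}
Define $Y_k$ from $K$ as in Section 3; these matrices commute. Then $R_i$ commutes with $Y_iY_{i+1}$, and by the Hecke condition
it commutes with $Y_i+Y_{i+1}$. Hence it commutes with $(Y_1-z)\dots(Y_n-z)$ for $i<n$. For a numerical skew $w\in V^{\otimes n}$ we have
$J_kw=q^{2-2k}w$. Moving the $J_k$ to the right as before, we obtain
\begin{equation}
(Y_1-z)\dots(Y_n-z)\,w=q^{-n(n-1)}(K_{\wh1}-z_1)\dots(K_{\wh n}-z_n)\,w .
\label{fus}
\end{equation}
So the right hand side is skew, for every $z$.

For $1\le p\le N$ let $n=N-p+1$ and
$$
\Pi_p=(K_{\wh1}-z_p)(K_{\wh2}-z_{p+1})\dots(K_{\wh n}-z_N).
$$
Write $x_i^j$ for the entries of $K-\Delta$. We claim that for every numerical skew $w\in V^{\otimes n}$
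\begin{equation}
\langle p,\dots,N|\Pi_p\,w=(-q)^{n(n-1)/2}\sum_{j_p,\dots,j_N}q^{\#\{k:\,j_k>k\}}\,
x_p^{j_p}\dots x_N^{j_N}\;w_{j_N\dots j_p}.
\label{lapl}
\end{equation}
This is clear for $p=N$, and we use descending induction on $p$. Put $C=R_1\dots R_{n-1}$. By (\ref{shift}) with $F=R$ we have
$\Pi_p=(K_1-z_p)\,C\,\Pi_{p+1}C^{-1}$, and $C^{-1}w=(-q)^{n-1}w$. Hence
$$
\langle p,\dots,N|\Pi_pw=(-q)^{n-1}\sum_jx_p^j\,\langle j,p+1,\dots,N|C\,\Phi,\qquad \Phi=\Pi_{p+1}w .
$$
By (\ref{fus}) with $z_{p+1}$ in place of $z$, the tensor $\Phi$ is skew in its first $n-1$ indices.

Let us compute the covector from (\ref{DJ}). If $j\le p$, each $R_i$ acts as a flip and we get $\langle p+1,\dots,N,j|$.
If $j>p$, we get
$$
\langle j,p+1,\dots,N|C=q\,\langle p+1,\dots,N,j|+\la\sum_{p<i<j}\langle p+1,\dots,i-1,j,i+1,\dots,N,i| .
$$
Indeed, the term with index $i$ arises when $j$ fails to pass $i$, after which $i$ moves to the end by flips. In each of these
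terms $j$ occurs twice among the first $n-1$ indices. So they all vanish on $\Phi$. We are left with
$\langle p+1,\dots,N,j|\Pi_{p+1}w$, multiplied by $q$ if $j>p$. The induction hypothesis, applied to $w$ with its last index fixed
at $j$, now gives (\ref{lapl}).

Take $p=1$ and $w=u$ in (\ref{lapl}). Since $(-q)^{N(N-1)/2}u_{\si(N)\dots\si(1)}=(-q)^{\ell(\si)}$, the component
$(1,\dots,N)$ of $\Pi_1u$ equals $\rdet_q(K-\Delta)$. As $\Pi_1u$ is skew, the first assertion follows.

For the second one, note that transposing matrices and passing to the opposite algebra reverses matrix products and fixes $R$.
So $K^t$ satisfies (\ref{RE}) over the opposite algebra. The matrix $\Pi=(Y_1-z)\dots(Y_N-z)$ goes to the same expression in $K^t$,
and the row-determinant of $K^t-\Delta$ over the opposite algebra is $\cdet_q(K-\Delta)$. By (\ref{fus}) and the first assertion,
$$
\Pi\,u=q^{-N(N-1)}\rdet_q(K-\Delta)\,u,\qquad u^t\,\Pi=q^{-N(N-1)}\cdet_q(K-\Delta)\,u^t .
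$$
It remains to compute $u^t\Pi u$ in two ways.\qed

\noindent{\bf Proof of Theorem \ref{th:det}.}
By Section 3, the matrix $K=I-\la MD$ satisfies (\ref{RE}). For $z=1$ we have
$$
K-\Delta=-\la(MD+Q),\qquad K_{\wh k}-z_k=-\la\bigl(L_{\wh k}+q^{k-1}(k-1)_q\bigr).
$$
So Lemma \ref{lem:det} turns (\ref{capdet}) into (\ref{det1}).

Let $F=R$. The lemma with $K=M$ and $z=0$ gives $\det M=\rdet_qM=\cdet_qM$. Next, reversing the basis of $V$ turns
$\RR=R-\la I$ into the symmetry (\ref{DJ}) with parameter $q^{-1}$, which has the same skew vector $u$ up to a factor.
The transpose of $D_{\ov N}\dots D_{\ov1}$, taken over the opposite algebra, is the product of the copies of $D^t$ formed with $\RR$,
in increasing order. Both $D$ and $D^t$ satisfy the reflection equation with $\RR$, the latter over the opposite algebra.
The lemma for $D^t$ gives
$$
u^tD_{\ov N}\dots D_{\ov1}=\cdet_{q^{-1}}D^*\cdot u^t,
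$$
so $\det D=\cdet_{q^{-1}}D^*$. The lemma for $D$ shows that this equals $\rdet_{q^{-1}}D^*$.\qed

We end with a comparison with \cite{NUW}. The identity of that paper lives on the RTT algebra, and its left hand side is built from the
two triangular generating matrices of $U_q(gl_N)$. The identities of \cite{GPeS,JLM,Z} live on the RE algebra.
In Theorems \ref{th:main} and \ref{th:det} these two function algebras are the cases $F=P$ and $F=R$ of one statement.
Its left hand side is the same expression in $L=MD$ for every $F$, and the choice of $F$ affects only the copies of $M$ and $D$ on the right.

\end{document}
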